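# A short proof of the Perarnau–Petridis theorem on matchings in random biregular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perarnau and Petridis found the sharp threshold for a perfect matching in certain induced subgraphs of a random biregular bipartite graph. We deduce both halves of their theorem from one exact inequality: the matching number of any fixed induced subgraph of a random biregular graph stochastically dominates that of the binomial random graph with the same edge probability. The inequality follows from a single switching and König's theorem. We also determine the limiting probability in the critical window, which Perarnau and Petridis left open.

## 1. Introduction

Fix a positive rational $k$. Let $n\to\infty$, and let $d=d(n)\in\{1,\dots,n\}$ be such that $kn$ and $kd$ are integers and $kd\le n$. Let $|Y|=n$ and $|Z|=kn$. The random graph $G(k,n,d)$ is chosen uniformly from the bipartite graphs on $(Y,Z)$ in which every vertex of $Y$ has degree $kd$ and every vertex of $Z$ has degree $d$. Put
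$$
m=kd,\qquad c=\frac{kd^2}{n}-\log(kd)=\frac{md}{n}-\log m .
$$

We identify a graph with its edge set. We write $N_F(v)$ for the neighbourhood of $v$ in $F$, and $\nu(F)$ for the size of a largest matching of $F$. "Whp" means with probability tending to $1$.

**Theorem 1** (Perarnau and Petridis [6]). *Let $G\sim G(k,n,d)$, and fix $A\subseteq Y$ with $|A|=m$. Let $H=G[A,B]$, where either*

* *(a) $B\subseteq Z$ is a fixed set of size $m$, or*
* *(b) $B=N_G(y)$ for a fixed $y\in A$, and $m\ge2$.*

*Then:*

* *(i) if $c\to-\infty$, or if $d$ is constant, whp $H$ has no perfect matching;*
* *(ii) if $c\to+\infty$, whp $H$ has a perfect matching.*

Cases (a) and (b) are Theorems 1 and 2 of the arXiv version of [6]. Case (b) is stated there for $d\ge2$. The condition actually needed is $m\ge 2$, since for $m=1$ the graph $H$ is a single edge.

### Previous proofs

Let $\pi(m,p)$ be the probability that the binomial random bipartite graph, with $m$ vertices on each side and edge probability $p$, has a perfect matching. Erdős and Rényi [1] (see also [2, Theorem 4.1]) proved that
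$$
\pi(m,p)\to\exp(-2e^{-\gamma})\qquad\text{if } m\to\infty \text{ and } mp-\log m\to\gamma\in\mathbb R. \tag{1}
$$

Perarnau and Petridis redo the Erdős–Rényi argument inside the dependent model. One switching argument bounds the probability that two sets span no edge. A second bounds the conditional probability of the edges in a minimal obstruction to Hall's condition. They also need minimum-degree estimates on both sides, and separate union bounds for $c\le5\log m$ and $c\ge5\log m$. They prove (b) and outline the changes needed for (a).

Klimošová, Reiher, Ruciński and Šileikis [3, Section 9] gave a second route to the existence of the matching in case (a). They embed a binomial random graph of slightly smaller density in $G$ and apply the Erdős–Rényi theorem. The deduction is short, but the embedding theorem is the main result of a long paper that uses switchings, pseudorandomness and asymptotic enumeration.

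### What is new

For matchings, no embedding and no loss of density are needed.

**Theorem 2.** *Let $G$ be chosen uniformly from the bipartite graphs on $(Y,Z)$ with a given realizable degree sequence, and fix $A\subseteq Y$ and $B\subseteq Z$. Suppose that all vertices of $Y$ have the same degree, and that every vertex of $B$ has degree $p|Y|$. Let $R$ contain each pair of $A\times B$ independently with probability $p$. Then for every integer $r\ge1$,*
$$
\Pr\big(\nu(G[A,B])\ge r\big)\ \ge\ \Pr\big(\nu(R)\ge r\big).
$$

There is no error term, and there is no restriction on $p$ or on the sizes of the four sets. To my knowledge this inequality is new. A slightly sharper form of its case $r=1$ is the key preliminary estimate of [6].

We prove Theorem 2 in Section 2. In Section 3, part (ii) of Theorem 1 follows by taking $r$ as large as possible, and part (i) by taking $r=1$. Cases (a) and (b) are handled together. We never count Hall obstructions in the dependent model, and we never split the range $c\to+\infty$.

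The one fact needed about independent edges is reproved in Section 4. The whole proof of Theorem 1 therefore quotes only the theorems of König and Hall and Chebyshev's inequality. Section 5, which is not needed for Theorem 1, treats the critical window.

Interpolating between two models one edge at a time is an idea of McDiarmid [4]. Switchings go back to McKay [5]. The weights in our double count play the role of the partition by codegree in [6].

## 2. Proof of Theorem 2

Let $\mathcal G$ be the set of graphs with the given degrees, and take $R$ independent of $G$.

**Step 1: replace one pair at a time.** List the pairs of $A\times B$ row by row, so that pairs with the same end in $A$ are consecutive. For an initial segment $I$ of the list, put
$$
H_I=(G\cap I)\cup(R\setminus I).
$$
Then $H_\emptyset=R$ and $H_{A\times B}=G[A,B]$. It suffices to show that $\Pr(\nu(H_I)\ge r)$ does not decrease when the next pair $uz$, with $u\in A$ and $z\in B$, is added to $I$.

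Condition on $R_0=R\setminus(I\cup\{uz\})$. For $F\in\mathcal G$ put $K_F=(F\cap I)\cup R_0$, and call $F$ *pivotal* if
$$
\nu(K_F)<r\le\nu(K_F+uz).
$$
Let $\mathcal P_1$ be the set of pivotal graphs that contain $uz$, and $\mathcal P_0$ the set of those that do not.

Both $H_I$ and $H_{I\cup\{uz\}}$ agree with $K_G$ outside $uz$. The first contains $uz$ when $R$ does, and the second when $G$ does. So the change in the conditional probability is
$$
\frac{|\mathcal P_1|-p\,(|\mathcal P_0|+|\mathcal P_1|)}{|\mathcal G|},
$$
and we must prove that
$$
p\,|\mathcal P_0|\le(1-p)\,|\mathcal P_1|. \tag{2}
$$

**Step 2: switching in the edge $uz$ preserves pivotality.** Take any $F\in\mathcal P_0$, any $v\in N_F(z)$, and any $w\in N_F(u)\setminus N_F(v)$. Note that $v\ne u$ and $w\ne z$. The *switch* $(F,v,w)$ produces
$$
F'=F-uw-vz+uz+vw\ \in\ \mathcal G .
$$
We claim that $F'\in\mathcal P_1$.

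Let $M$ be a matching of size $r$ in $K_F+uz$. It must contain $uz$, so it contains neither $uw$ nor $vz$. Hence $M\subseteq K_{F'}+uz$, and $\nu(K_{F'}+uz)\ge r$.

By König's theorem, $K_F$ has a vertex cover $C$ with $|C|\le r-1$. Covering the $r-1$ disjoint edges of $M-uz$ uses up all of $C$, so $z\notin C$. The only edge that can lie in $K_{F'}\setminus K_F$ is $vw$, and it does so only if $vw\in I$. In that case the whole row of $v$ lies in $I$, because $v\neq u$. Then $vz\in K_F$, and since $z\notin C$ we get $v\in C$. Thus $C$ also covers $K_{F'}$, so $\nu(K_{F'})<r$. This proves the claim.

**Step 3: count the switches.** Give the switch $(F,v,w)$ weight $1/t$, where
$$
t=|N_F(u)\setminus N_F(v)|=|N_F(v)\setminus N_F(u)|=|N_{F'}(v)\setminus N_{F'}(u)|.
$$
These numbers are equal because $u$ and $v$ have the same degree and the switch preserves their common neighbourhood. Also $t\geq1$, because the middle set contains $z$.

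Each $F\in\mathcal P_0$ sends out weight exactly $1$ for each $v\in N_F(z)$, hence $p|Y|$ in total. A switch that produces a given $F'\in\mathcal P_1$ is determined by $v\in Y\setminus N_{F'}(z)$ and $w\in N_{F'}(v)\setminus N_{F'}(u)$. So $F'$ receives weight at most $1$ for each such $v$, hence at most $(1-p)|Y|$ in total. This proves (2). ∎

## 3. Proof of Theorem 1

In case (a), put
$$
Y_0=Y,\qquad A_0=A,\qquad p=\frac dn .
$$
In case (b), condition on the value of $B=N_G(y)$, and put
$$
Y_0=Y\setminus\{y\},\qquad A_0=A\setminus\{y\},\qquad p=\frac{d-1}{n-1}.
$$
In both cases $G[Y_0,Z]$ is uniform among the graphs with its degree sequence. In this graph all vertices of $Y_0$ have degree $m$, and all vertices of $B$ have degree $p|Y_0|$. So Theorem 2 applies to $A_0$ and any subset of $B$.

The graph $H$ has a perfect matching if and only if $G[A_0,B]$ has a matching covering $A_0$. Indeed, in case (b) the vertex $y$ can take whichever vertex of $B$ is left over.

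Put $\lambda=me^{-mp}$. Since $0\le d/n-p\le1/n$ and $m\le n$, we have
$$
e^{-c}\le\lambda\le e^{1-c}.
$$

**Part (ii).** Theorem 2 with $r=|A_0|$ gives
$$
\Pr(H\text{ has a perfect matching})\ \ge\ \pi(m,p), \tag{3}
$$
because a perfect matching of the binomial graph on $A\times B$ contains a matching covering $A_0$. As $\lambda\to0$, the right side tends to $1$ by the classical Lemma 3 below.

**Part (i).** If $d$ is constant, the expected number of edges of $G[A_0,B]$ is at most $m^2p\to0$. Since $A_0\ne\emptyset$, whp there is no perfect matching.

Now let $c\to-\infty$. As in [6], we use the second moment method. Let $X$ count the vertices of $B$ with no neighbour in $A_0$. If $X\ge2$, then $H$ has no perfect matching.

We have $m\to\infty$ and $\lambda\to\infty$. Eventually $c\le0$, so with $\varepsilon=(\log m)/m$ we have $p\le d/n\le\varepsilon$ and $m/n\le k\varepsilon$. By symmetry, the neighbourhood in $Y_0$ of a vertex of $B$ is a uniformly random set of size $p|Y_0|$. Therefore
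$$
\mathbb EX=m\prod_{i=0}^{|A_0|-1}\Big(1-\frac{p|Y_0|}{|Y_0|-i}\Big)
=m\exp\big(-p|A_0|+O(m\varepsilon^2)\big)=(1+o(1))\lambda .
$$
Theorem 2 with $r=1$, applied to $A_0$ and each two-element subset of $B$, gives
$$
\mathbb E[X(X-1)]\le m^2(1-p)^{2|A_0|}\le(1+o(1))\lambda^2 .
$$
Hence $\operatorname{Var}X=o(\lambda^2)$, and Chebyshev's inequality shows that $X\ge2$ whp. ∎

## 4. The binomial estimate

For completeness we include the standard argument, which goes back to [1].

**Lemma 3.** *If $\lambda=me^{-mp}\to0$, then $1-\pi(m,p)\le(2+o(1))\lambda$.*

*Proof.* If there is no perfect matching, Hall's theorem gives a set $S$, contained in one side, with $|N(S)|<|S|$. Choose a smallest such set over both sides, and write $|S|=j+1$.

For each $x\in S$, minimality gives $j\le|N(S\setminus\{x\})|\le|N(S)|\le j$. So $|N(S)|=j$, and every vertex of $N(S)$ has at least two neighbours in $S$. The other $m-j$ vertices on the side opposite $S$ have at most $m-j-1$ neighbours in total. Minimality therefore also gives $j+1\le m-j$. By the union bound,
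$$
1-\pi(m,p)\le2\sum_{0\le j\le(m-1)/2}\binom m{j+1}\binom mj\left[\binom{j+1}2p^2\right]^j e^{-p(j+1)(m-j)} .
$$
The term $j=0$ equals $\lambda$. For $1\le j\le (m-1)/2$ we use
$$
\binom m{j+1}\binom mj\le m\Big(\frac{em}j\Big)^{2j},\qquad
\binom{j+1}2\le j^2,\qquad
(j+1)(m-j)\ge m+\frac{j(m-1)}2 .
$$
So the $j$th term is at most $\lambda\rho^j$, where $\rho=(emp)^2e^{-p(m-1)/2}$. Since $\lambda\to0$, we have $mp\to\infty$ and hence $\rho\to0$. Summing the geometric series finishes the proof. ∎

This completes the proof of Theorem 1. It also shows that the failure probability in (ii) is $O(e^{-c})=O(me^{-md/n})$ whenever $c\to+\infty$. This improves the bound $O(m^2e^{-md/(2n)})$, which is proved in [6] for $c\ge5\log m$ and used there to construct commutative graphs.

## 5. The critical window

Perarnau and Petridis note in [6, Section 5] that their method does not give the analogue of (1). Inequality (3) supplies the lower bound, and a standard switching supplies the upper bound.

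**Theorem 4.** *In case (a) of Theorem 1, suppose that $d\to\infty$ and $c\to\gamma\in\mathbb R$. Then*
$$
\Pr(H\text{ has a perfect matching})\to\exp(-2e^{-\gamma}).
$$

*Proof.* Here $m\to\infty$, and both $d/n$ and $m/n$ are $O((\log m)/m)$. In particular, $n>m+3d$ for large $n$.

Fix $uz\in A\times B$, and condition on the presence or absence of every other pair of $A\times B$. Among the biregular graphs consistent with this conditioning, let $\mathcal Q_1$ consist of those that contain $uz$, and $\mathcal Q_0$ of the rest.

For $F\in\mathcal Q_1$, the number of edges $vw\in F$ with $v\in Y\setminus(A\cup N_F(z))$ and $w\in Z\setminus(B\cup N_F(u))$ is at least
$$
nm-(m+d)m-2md=m(n-m-3d).
$$
For each such edge, replacing $uz,vw$ by $uw,vz$ gives a member of $\mathcal Q_0$. A given member of $\mathcal Q_0$ arises in at most $md$ ways, since in it $w$ is a neighbour of $u$ and $v$ is a neighbour of $z$. Hence $(n-m-3d)|\mathcal Q_1|\le d\,|\mathcal Q_0|$, and the conditional probability that $uz\in G$ is at most
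$$
q=\frac d{n-m-2d}.
$$

By averaging, the same bound holds when we condition on only some of the other pairs. Exposing the pairs one at a time, we can therefore couple $H$ inside a binomial random graph with edge probability $q$. Together with (3), this gives
$$
\pi(m,d/n)\ \le\ \Pr(H\text{ has a perfect matching})\ \le\ \pi(m,q).
$$
Finally, $m(q-d/n)=O((\log m)^2/m)\to0$, so both bounds tend to $\exp(-2e^{-\gamma})$ by (1). ∎
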